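# Tails of Lipschitz flows: an exact criterion and a sharp factor-$d$ barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaini, Kobyzev, Yu and Brubaker proved that Lipschitz maps and bounded-scale affine flows cannot turn light tails into heavy tails. As a remedy they proposed sources with independent Student coordinates. We determine what Lipschitz maps can produce from such sources. When one source coordinate is strictly the heaviest, we give a necessary and sufficient condition valid for every log-Lipschitz target density. With ties, the condition is exact up to a logarithm. In all cases, the $d$-variate Student law with $\nu$ degrees of freedom is a Lipschitz image of independent $t_{a_1},\dots,t_{a_n}$ variables, $n\ge d$, if and only if $\nu\ge d\min_i a_i$. Comparing tails of norms gives only the necessary condition $\nu\ge\min_i a_i$. Two Lipschitz triangular layers attain the new threshold, and one layer never suffices. Below the threshold we find the optimal approximation exponent.

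## 1. Previous results

Jaini et al. [1, Theorems 3 and 4] proved that if $|Z|$ has a finite exponential moment, then so does $|T(Z)|$, in two cases:

- $T$ is Lipschitz.
- $T_j(z)=\sigma_j(z_{<j})z_j+\mu_j(z_{<j})$, with bounded scales $\sigma_j$ and Lipschitz shifts $\mu_j$.

In dimension one they have an exact criterion: the slope of the increasing transport map is a ratio of density quantile functions. In higher dimensions their results are necessary conditions only.

Later work refined these necessary conditions.

- Liang, Hodgkinson and Mahoney [2] showed that bi-Lipschitz flows preserve finer tail classes, including the power-law index. Laszkiewicz, Lederer and Fischer [3] treated marginal tails. Both papers use independent Student sources with unequal degrees of freedom.
- Tam and Dunson [4] obtained concentration bounds for log-concave sources. For such sources, Tam, Liu, Engelhardt and Bai [5] bounded gradient moments from below, both for heavy tails and for the low-density valleys studied by Salmona et al. [6].
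- Engel, Lee and Stillman [7] bounded local distortion from below by a density ratio.
- Lafon, Naveau and Fablet [8] showed that a finite ReLU network with i.i.d. heavy-tailed input has a discrete angular measure. Theorem 2 below shows that this obstruction does not extend to general Lipschitz maps.

On the positive side, Lipschitz transports are known to exist onto log-Lipschitz perturbations of suitable sources, such as the Gaussian [9].

To my knowledge, no characterization of the Lipschitz images of an independent heavy-tailed source was known for $d\ge2$. For the multivariate Student target, the tail comparisons above give only $\nu\ge\min_i a_i$.

## 2. New results

Throughout, $n\ge d\ge2$. The source $Z=(Z_1,\dots,Z_n)$ has independent coordinates $Z_i\sim t_{a_i}$, where $a_i\in(0,\infty]$ and $t_\infty=N(0,1)$. We assume $a:=a_1=\min_i a_i<\infty$, and put
$$
m=\#\{i:a_i=a\},\qquad \theta=\frac a{1+a}.
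$$
The target $X$ has density $q$ on $\mathbb R^d$. Write $\langle x\rangle=1+|x|$, and let
$$
S_\nu(x)\propto(1+|x|^2/\nu)^{-(\nu+d)/2}
$$
be the multivariate Student density. Constants in $\lesssim$ and $\asymp$ may depend on all fixed data, including the dimensions.

### An exact criterion

A positive density $q$ is *log-Lipschitz* if $\log q$ is Lipschitz. For example, the convolution of any probability measure with Laplace or Student noise has such a density. Define
$$
q_\flat(x)=\sup_{\Gamma}\ \min_{y\in\Gamma}q(y),\qquad
H_q(t)=\mathbb P\big(q_\flat(X)\le t\big),
$$
where $\Gamma$ ranges over continuous paths from $0$ to $x$. Thus $H_q(t)$ is the mass outside the connected component of $\{q>t\}$ that contains the origin.

**Theorem 1.** Let $q$ be log-Lipschitz.

1. If $H_q(t)=O(t^\theta)$ as $t\to0$, then $T(Z)\sim q$ for some Lipschitz $T:\mathbb R^n\to\mathbb R^d$.
2. If such a $T$ exists, then $H_q(t)=O\big(t^\theta\log^{m-1}(1/t)\big)$.

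In particular, when $m=1$, the density $q$ is a Lipschitz image of $Z$ **if and only if** $H_q(t)=O(t^\theta)$.

For a symmetric unimodal density on the line, this condition is the density quantile criterion of [1]. Theorem 1 extends it to higher dimensions without assuming symmetry or unimodality.

### Triangular flows

A *layer* is a Lipschitz homeomorphism of $\mathbb R^d$ that is triangular in some ordering of the coordinates, with each component strictly increasing in its last variable.

Call $q$ *radially regular* if it is log-Lipschitz and $q(x')\gtrsim q(x)$ whenever $|x'|\le2|x|$. This class contains all finite mixtures of nondegenerate multivariate Student laws.

**Theorem 2.** Let $q$ be radially regular, and consider the condition
$$
\mathbb P(|X|>R)=O(R^{-da}).\tag{1}
$$

1. If (1) holds, there are two layers with $T_2\circ T_1(Z_1,\dots,Z_d)\sim q$. The layer $T_2$ depends only on $d$.
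2. If $m=1$ or $d=2$, then (1) is necessary for $q$ to be any Lipschitz image of $Z$.
3. No single layer maps a random vector with independent coordinates to $q$.

### A stronger barrier for general sources and affine flows

For $k\in\mathbb Z^n$, define the *cell* $Q_k=k+[-\frac12,\frac12)^n$. For a Borel map $T:\mathbb R^n\to\mathbb R^d$, let $\operatorname{Vol}(T)$ be the supremum of the outer Lebesgue measures of the sets $T(Q_k)$.

An $L$-Lipschitz map has $\operatorname{Vol}(T)\le C_{n,d}L^d$. Also, $\operatorname{Vol}(T)<\infty$ for every finite composition of invertible linear maps and affine triangular maps with bounded positive scales and *arbitrary Borel shifts*. Indeed, an affine triangular map can be applied one coordinate at a time, starting from the last. By Fubini's theorem, step $j$ multiplies volume by at most $\sup\sigma_j$.

**Theorem 3.** Let $Y$ be a random vector in $\mathbb R^n$, and let $\operatorname{Vol}(T)<\infty$. Suppose $X=T(Y)$ has a density satisfying $q(x')\gtrsim q(x)$ whenever $|x'|\le|x|$.

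1. If the $Y_i$ are independent and $\mathbb E|Y_i|^\alpha<\infty$ for all $i$, then $\mathbb E|X|^b<\infty$ for all $0<b<d\alpha$.
2. If $n=d$ and $|Y|$ has a finite exponential moment, then so does $|X|$.

For these targets, part 1 improves the moment order $\alpha$ given by comparing norms by a factor of $d$. Part 2 removes the Lipschitz assumption on the shifts in [1, Theorem 4].

**Corollary.** For every $n\ge d$ and every $m$, the law $S_\nu$ is a Lipschitz image of $Z$ if and only if $\nu\ge da$.

*Proof.* Sufficiency is Theorem 2(1). For necessity, apply Theorem 3(1) with $\alpha\uparrow a$, and note that $S_\nu$ has no moment of order $\nu$. ∎

Hence the factor $d$ in Theorem 3 is optimal. Moreover, matching the tail index of an independent source to that of the target, the heuristic behind tail-adaptive flows [1], can never reproduce $S_\nu$.

### Below the threshold

**Theorem 4.** Let $0<\nu<da$, and put $\gamma=\nu da/(da-\nu)$ and $\beta=(m-1)(1+a)$.

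1. As $L\to\infty$,
$$
L^{-\gamma}(\log L)^{-\beta\nu/(da-\nu)}
\ \lesssim\ \inf_{\operatorname{Lip}(T)\le L}\operatorname{TV}\big(T(Z),S_\nu\big)
\ \lesssim\ L^{-\gamma}.
$$
2. If $\operatorname{Vol}(T)<\infty$ and $T(Z)$ has density $g$, then $\int S_\nu^{\,p}g^{1-p}=\infty$ for all $p>da/(da-\nu)$.

In particular, if $a=\nu$ and $d\ge3$, importance sampling of $S_\nu$ from any such flow has infinite variance.

**Borrowed ideas.** Space-filling curves were used for approximate generation on bounded domains in [10, 11]. Here they yield exact Lipschitz transports on all of $\mathbb R^d$. Volumes of level sets appear as an obstruction for volume-preserving flows in [12]. Controlling the ranks of cells through $\sum\pi_k^s$ is the idea of Arıkan's guessing inequality [13]. Lemma 2 is an elementary triangular, parameter-dependent analogue of the Gaussian case of [9].

## 3. Three lemmas

Let $\varphi$ denote the standard Gaussian density in any dimension. Splitting at $\langle s\rangle=t^{-1/(1+a)}$ gives, for $t>0$,
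$$
\int_{\mathbb R}\min(t,\langle s\rangle^{-1-a})\,ds
+\sum_{j\in\mathbb Z}\min(t,\langle j\rangle^{-1-a})\lesssim t^\theta.\tag{2}
$$

Put $\pi_k=\mathbb P(Z\in Q_k)$. For any random vector $Y$, let $\varepsilon_Y(N)$ be the probability that $Y$ falls outside its $N$ most likely cells.

**Lemma 1.** Let $\ell(t)=\log(2+1/t)$. For $t>0$ and $N\ge3$,
$$
\sum_{k:\,\pi_k\le t}\pi_k\lesssim t^\theta\ell(t)^{m-1},\qquad
\varepsilon_Z(N)\lesssim N^{-a}(\log N)^{(m-1)(1+a)}.
$$

*Proof.* Relabel so that $a_1=\dots=a_m=a$. Choose a finite $b>a$ with $b\le a_i$ for all $i>m$. Then
$$
\pi_k\lesssim\prod_{i\le m}\langle k_i\rangle^{-1-a}\prod_{i>m}\langle k_i\rangle^{-1-b}.
$$
So $\pi_k>t$ forces
$$
\prod_{i\le m}\langle k_i\rangle\le M:=Ct^{\theta-1}\prod_{i>m}\langle k_i\rangle^{-(1+b)/(1+a)}.
$$
By induction on $m$, the number of solutions $(k_1,\dots,k_m)$ is $O(M\log^{m-1}(2+M))$. The sum over the remaining coordinates converges because $b>a$. Therefore
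$$
\mathcal N(t):=\#\{k:\pi_k>t\}\lesssim t^{\theta-1}\ell(t)^{m-1}.
$$
The first claim now follows from
$$
\sum_{\pi_k\le t}\pi_k\le\sum_{j\ge0}2^{-j}t\,\mathcal N(2^{-j-1}t).
$$
For the second, take $t=(AN^{-1}\log^{m-1}N)^{1+a}$. If the constant $A$ is large enough, then $\mathcal N(t)\le N$, and the first claim applies. ∎

**Lemma 2.** Let $V:\mathbb R^p\times\mathbb R^r\to\mathbb R$ be Lipschitz. There is a jointly Lipschitz map $K:\mathbb R^p\times\mathbb R^r\to\mathbb R^r$ such that each $K(\xi,\cdot)$ is a strictly increasing triangular bijection carrying $\varphi$ to the density proportional to $e^{V(\xi,v)}\varphi(v)$.

*Proof.* Let $\Lambda=\operatorname{Lip}(V)$. First suppose $r=1$, and put
$$
G(\xi,v)=\log\int_{-\infty}^ve^{V(\xi,s)}\varphi(s)\,ds-\log\int_v^\infty e^{V(\xi,s)}\varphi(s)\,ds.
$$
This function is $2\Lambda$-Lipschitz in $\xi$. Also $\partial_vG=1/I_++1/I_-$, where
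$$
I_\pm=\int_0^\infty\exp\big(V(\xi,v\pm s)-V(\xi,v)\mp vs-s^2/2\big)\,ds.
$$
The function $J(u)=\int_0^\infty e^{-us-s^2/2}ds$ is decreasing, and $J(u)\asymp1/\langle u\rangle$ for $u\ge-\Lambda$. Since $J(\pm v+\Lambda)\le I_\pm\le J(\pm v-\Lambda)$, we get
$$
\frac1{J(|v|-\Lambda)}\le\partial_vG\le\frac2{J(|v|+\Lambda)},\qquad |G(\xi,0)|\lesssim1.
$$
Thus, uniformly in $\xi$,
$$
\partial_vG\asymp\langle v\rangle,\qquad 1+|G|\asymp\langle v\rangle^2.
$$
The same estimates hold for the function $G_0$ corresponding to $V=0$.

The increasing transport is defined by $G(\xi,K(\xi,w))=G_0(w)$. The second estimate gives $\langle K\rangle\asymp\langle w\rangle$, and the first then gives $\partial_wK\asymp1$. Moreover,
$$
|K(\xi,w)-K(\xi',w)|\le\frac{2\Lambda|\xi-\xi'|}{\inf\partial_vG}.
$$
This proves the case $r=1$.

For general $r$, the conditional density of $v_i$ given $v_{<i}$ is proportional to $e^{V_i}\varphi(v_i)$, where
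$$
V_i(\xi,v_{\le i})=\log\int e^{V(\xi,v)}\varphi(v_{>i})\,dv_{>i}.
$$
Each $V_i$ is $\Lambda$-Lipschitz. Apply the case $r=1$ with parameter $(\xi,v_{<i})$, successively for $i=1,\dots,r$. Every component of $K$ is then a finite composition of Lipschitz maps. ∎

**Lemma 3.**

1. The increasing bijection $\psi_i$ carrying $Z_i$ to $N(0,1)$ is Lipschitz.
2. Let $\varrho$ be a positive continuous density on $\mathbb R$ whose distribution function satisfies $\min(F,1-F)\lesssim\varrho^\theta$. The increasing bijection carrying $t_a$ to $\varrho$ is Lipschitz.

*Proof.* As in [1], the derivative is the source density divided by the target density, evaluated at the same quantile $u$. Put $\bar u=\min(u,1-u)$. At this quantile, the $t_b$ density is $\asymp\bar u^{1+1/b}$ for finite $b$. The Gaussian density is $\gtrsim\bar u$, and $\varrho\gtrsim\bar u^{1+1/a}$. Both claims follow. If $a_i=\infty$, then $\psi_i$ is the identity. ∎

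From now on $r=d-1$, and $\Psi(z)=(\psi_2(z_2),\dots,\psi_d(z_d))$. The map $\Psi$ is Lipschitz, and $\Psi(Z)$ is a standard Gaussian vector in $\mathbb R^r$ independent of $Z_1$.

## 4. Proof of Theorem 1

We have $q_\flat\le q$. Appending a line segment to a path therefore shows that $\log q_\flat$ is Lipschitz.

### 4.1 Necessity

Suppose $T$ is Lipschitz and $X=T(Z)$. Put $\pi(z)=\mathbb P(Z\in z+Q_0)$. The set $T(z+Q_0)$ lies in a ball of fixed radius around $T(z)$. Since $q$ is log-Lipschitz,
$$
\pi(z)\lesssim q(T(z)).\tag{3}
$$
Each $Z_i$ is symmetric and unimodal, so $\pi(sk)\ge\pi_k$ for $s\in[0,1]$.

Join $0$ to $T(0)$ by a fixed segment, then follow the path $s\mapsto T(sk)$. By (3), this gives $q_\flat(T(k))\gtrsim\pi_k$. Hence $q_\flat(T(z))\gtrsim\pi_k$ for all $z\in Q_k$. It follows that
$$
H_q(t)\le\sum_{k:\,\pi_k\le Ct}\pi_k,
$$
and Lemma 1 proves part 2.

### 4.2 Sufficiency

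Since $H_q\le1$, the hypothesis gives $H_q(t)\lesssim t^\theta$ for all $t>0$. We first write $q$ as a Lipschitz image of a measure on a graph together with Gaussian noise. We then generate the graph measure from $Z_1$.

**Step 1: reduction to a graph.** Write points of $\mathbb R^d$ as $(x,y)\in\mathbb R\times\mathbb R^r$. Let $\mathcal G$ be the graph on $\mathbb Z^d$ with an edge from $(k,j)$ to $(k+1,j+\delta)$ for every $\delta\in\{-1,0,1\}^r$. Parametrize this edge $e$ by
$$
x\longmapsto(x,u_e(x)),\qquad u_e(x)=j+(x-k)\delta,\qquad x\in I_e:=[k,k+1].
$$
Lattice points at sup-distance one are joined by at most two edges, so $\mathcal G$ is connected.

For $x\in[k,k+1]$, set
$$
D(x,y)=\sum_{e:\,I_e=[k,k+1]}\varphi(y-u_e(x)).
$$
At integer $x$, both applicable definitions equal $3^r\sum_j\varphi(y-j)$. Thus $D$ is positive, $\mathbb Z^d$-periodic and Lipschitz. Consequently $\log(q/D)$ is Lipschitz.

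For $\xi=(x,u)\in\mathbb R^d$, define
$$
V(\xi,v)=\log\frac{q(x,u+v)}{D(x,u+v)},\qquad
W(\xi)=\int e^{V(\xi,v)}\varphi(v)\,dv.
$$
Because $V$ is Lipschitz, $W$ is continuous and $W(\xi)\asymp e^{V(\xi,0)}\asymp q(\xi)$. With $K$ from Lemma 2, the map
$$
B(\xi,w)=(x,u+K(\xi,w))
$$
is Lipschitz.

Let $\omega_e$ be the measure $W(x,u_e(x))\,dx$ on the edge $e$, and put $\omega=\sum_e\omega_e$. The image of $\omega_e\otimes\varphi$ under $B$ has density
$$
\mathbf 1_{I_e}(x)\,\frac{q(x,y)}{D(x,y)}\,\varphi(y-u_e(x)).
$$
Summing over $e$ gives
$$
B_\#(\omega\otimes\varphi)=q.\tag{4}
$$
In particular, $\omega$ is a probability measure. The total mass $M_e$ of $\omega_e$ satisfies $M_e\asymp q(\xi)$ for all $\xi$ within any fixed distance of $e$.

**Step 2: exhausting the graph.** Fix an edge $e_0$ at the origin, and put $t_l=2^{-l}M_{e_0}$ for $l\ge0$. In the subgraph of edges with $M_e\ge t_l$, let $E_l$ be the edge set of the component containing the origin. The sets $E_l$ are finite, increase with $l$, and exhaust all edges. Let $l(e)=\min\{l:e\in E_l\}$.

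Let $v$ be the left endpoint of an edge $e$. We claim that $q_\flat(v)>Ct_l$ implies $e\in E_l$, for a large constant $C$.

To see this, take a path from $0$ to $v$ on which $q>Ct_l$. Subdivide it finely and round the subdivision points to the lattice. This produces a walk in $\mathcal G$ from $0$ to $v$ that stays within a fixed distance of the path. If $C$ is large, then $e$ and all edges of the walk have mass at least $t_l$. This proves the claim.

So if $e\notin E_l$, then $q_\flat\le C't_l$ on the unit cube centred at $v$. This cube has $q$-mass $\asymp M_e$, and $v$ is the left endpoint of only $3^r$ edges. Hence
$$
\sum_{e\notin E_l}M_e\lesssim H_q(C't_l)\lesssim2^{-l\theta}.
$$
Together with $\sum_eM_e=1$, this gives
$$
\sum_{e:\,l(e)=i}M_e\lesssim2^{-i\theta}\qquad(i\ge0).\tag{5}
$$

**Step 3: a curve with occupation measure $\omega$.** We construct a continuous curve $\eta$ in rounds $l=0,1,2,\dots$. In round $l$, it follows a closed walk from the origin that traverses every edge of $E_l$ exactly twice. Such a walk exists because doubling all edges of a finite connected graph makes it Eulerian.

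On each traversal of $e$ in round $l$, let the time $\tau$ advance according to
$$
d\tau=2^{\,l(e)-l-2}\,W(x,u_e(x))\,|dx|.
$$
That traversal has occupation measure $2^{l(e)-l-2}\omega_e$. Since
$$
2\sum_{l\ge l(e)}2^{\,l(e)-l-2}=1,
$$
the curve is defined on $[0,1)$ and carries Lebesgue measure to $\omega$.

On the edge $e$ we have $W\asymp M_e\gtrsim2^{-l(e)}$. So the speed in round $l$ is $O(2^l)$. By (5) and $0<\theta<1$, the time remaining at the start of round $l$ is
$$
\sum_eM_e\min(1,2^{l(e)-l})\lesssim\sum_{i\ge0}2^{-i\theta}\min(1,2^{i-l})\lesssim2^{-l\theta}.
$$
Thus $\eta$ is piecewise $C^1$ on compact subintervals of $[0,1)$, and
$$
|\eta'(\tau)|\lesssim(1-\tau)^{-1/\theta}.\tag{6}
$$

**Step 4: the map.** Let $U(s)=\mathbb P(|Z_1|\le|s|)$. Then $U(Z_1)$ is uniform on $[0,1)$, and for $s\ne0$,
$$
|U'(s)|\asymp\langle s\rangle^{-1-a}\asymp(1-U(s))^{1/\theta}.
$$
By (6), $\eta\circ U$ is Lipschitz. Therefore
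$$
T(z)=B\big(\eta(U(z_1)),\Psi(z)\big)
$$
is Lipschitz, and $T(Z)\sim q$ by (4). ∎

## 5. Proof of Theorem 2

Put $f(R)=q(R,0,\dots,0)$. Iterating the defining inequality, and using positivity and continuity on bounded sets, gives
$$
q(x')\lesssim q(x)\quad\text{whenever }\langle x\rangle\lesssim\langle x'\rangle.\tag{7}
$$
In particular, $\mathbb P(R<|X|\le2R)\asymp R^df(R)$ for $R\ge1$. So (1) is equivalent to
$$
f(R)\lesssim R^{-d(1+a)}\qquad(R\ge1).\tag{8}
$$

### 5.1 Two layers suffice

The first layer bends the $z_1$-axis into a curve that sweeps larger and larger transverse cubes. The second packs these sweeps next to one another. A piece of the axis of length about $R^d$ then fills a region of diameter about $R$.

**Step 1: the sweeps.** Let $\lambda$ be length measure on the union of lines $\mathbb R\times\mathbb Z^{r-1}\subset\mathbb R^r$. We construct a unit-speed curve $\zeta:[0,\infty)\to\mathbb R^r$ from consecutive sweeps.

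Sweep $0$ is the segment from $0$ to $(1,\dots,1)$. For $k\ge1$, sweep $k$ starts at a corner of $[-k,k]^r$. It traverses each segment
$$
[-k,k]\times\{j\},\qquad j\in\{-k,\dots,k\}^{r-1},
$$
exactly once, in the usual back-and-forth raster order. Consecutive segments are joined by unit steps in the faces $v_1=\pm k$. The raster ends at a corner, and the sweep finishes by moving straight to the corresponding corner of $[-k-1,k+1]^r$.

The occupation measure of sweep $k$ is
$$
\lambda|_{[-k,k]^r}+\chi_k,
$$
where $\chi_k$ is supported in $\{k\le|v|_\infty\le k+1\}$. Both $\lambda$ and $\chi_k$ give uniformly bounded mass to unit balls.

Extend the curve by $\zeta(-s)=\zeta(s)$. Let $k(s)$ be the index of the sweep in progress at time $|s|$. Sweep $k$ has length $\asymp(k+1)^r$, so
$$
k(s)+1\asymp\langle s\rangle^{1/d},\qquad|\zeta(s)|_\infty\le k(s)+1.\tag{9}
$$

**Step 2: the second layer.** The function $D_0(y)=\int\varphi(y-v)\,\lambda(dv)$ is smooth, positive and $\mathbb Z^r$-periodic. Define
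$$
\kappa(y,v)=\frac{\varphi(y-v)}{D_0(y)},\qquad
h(s,y)=\int_0^s\kappa(y,\zeta(u))\,du,\qquad
T_2(s,y)=(h(s,y),y).
$$
Then $\int\kappa(y,v)\,\lambda(dv)=1$ and $\kappa+|\nabla_y\kappa|\lesssim e^{-2|y-v|}$. If a measure $\chi$ gives bounded mass to unit balls and is supported at distance at least $\Delta$ from $y$, it follows that
$$
\int(\kappa+|\nabla_y\kappa|)\,d\chi\lesssim e^{-\Delta}.\tag{10}
$$

Let $A_k(y)$ be the integral of $\kappa(y,\cdot)$ over sweep $k$. We claim that
$$
\big|A_k(y)-\mathbf 1_{\{|y|_\infty\le k\}}\big|+|\nabla A_k(y)|\lesssim e^{-|k-|y|_\infty|}.\tag{11}
$$
For $|y|_\infty>k$, apply (10) to the occupation measure of the sweep. For $|y|_\infty\le k$, apply (10) to the following identity, which holds for all $y$:
$$
A_k(y)-1=\int\kappa(y,v)\,\chi_k(dv)-\int_{\{|v|_\infty>k\}}\kappa(y,v)\,\lambda(dv).
$$

For $s\ge0$, the function $h(s,\cdot)$ equals $\sum_{k<k(s)}A_k$ plus the contribution of one partial sweep. By (10), that contribution has bounded value and bounded gradient. The right side of (11) is summable in $k$, uniformly in $y$. Since $h$ is odd in $s$, we obtain
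$$
h(s,y)=\operatorname{sign}(s)\,\big(k(s)-|y|_\infty\big)_++O(1),\qquad|\nabla_yh|\lesssim1.\tag{12}
$$
Also $0<\partial_sh=\kappa(y,\zeta(s))\lesssim1$. By (12), each $h(\cdot,y)$ maps onto $\mathbb R$.

So $T_2$ is a Lipschitz $C^1$ diffeomorphism, and it is a layer in the ordering $(y,s)$. Combining (9) and (12) gives
$$
\big\langle T_2(s,\zeta(s))\big\rangle\asymp\langle s\rangle^{1/d}.\tag{13}
$$

**Step 3: the first layer.** The random vector $T_2^{-1}(X)$ has density
$$
\rho(s,y)=q(T_2(s,y))\,\kappa(y,\zeta(s)).
$$
Equivalently, $\rho(s,\zeta(s)+v)=e^{V(s,v)}\varphi(v)$, where
$$
V(s,v)=\log q\big(T_2(s,\zeta(s)+v)\big)-\log D_0(\zeta(s)+v).
$$
This $V$ is Lipschitz. So the first marginal $\varrho$ of $\rho$ is positive and continuous. By (7) and (13),
$$
\varrho(s)=\int e^{V(s,v)}\varphi(v)\,dv\asymp e^{V(s,0)}\asymp f\big(\langle s\rangle^{1/d}\big).
$$
By (7) and (8), $\varrho(s')\lesssim\min(\varrho(s),\langle s'\rangle^{-1-a})$ whenever $|s'|\ge|s|$. Then (2) gives
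$$
\int_{|s'|\ge|s|}\varrho(s')\,ds'\lesssim\varrho(s)^\theta.
$$
By Lemma 3, the increasing bijection $\psi$ carrying $t_a$ to $\varrho$ is Lipschitz.

Take $K$ from Lemma 2 for the present $V$, and set
$$
T_1(z_1,\dots,z_d)=\big(s,\ \zeta(s)+K(s,\Psi(z))\big),\qquad s=\psi(z_1).
$$
This is a Lipschitz, strictly increasing triangular bijection. It is a homeomorphism by invariance of domain.

Its first output has density $\varrho$. Given that output, the remaining outputs have density $\rho(s,\cdot)/\varrho(s)$. Thus $T_1(Z_1,\dots,Z_d)\sim\rho$, which proves part 1.

### 5.2 Necessity of the tail condition

Suppose $T(Z)\sim q$ with $T$ Lipschitz.

**The case $m=1$.** Since $q_\flat\le q$, (7) and Theorem 1 give
$$
R^df(R)\lesssim\mathbb P(|X|>R)\le H_q(Cf(R))\lesssim f(R)^\theta.
$$
This rearranges to (8).

**The case $d=2$.** Let $R$ be large, and suppose $z\in Q_k$ and $|T(z)|>R$. Obtain $k'$ from $k$ by replacing every entry of absolute value at most $\delta R$ by zero. For a small fixed $\delta>0$, the Lipschitz bound gives $|T(k')|\ge R/2$. Hence $k'\ne0$, and (3) and (7) give $\pi_{k'}\lesssim f(R)$.

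By independence, the cells $Q_k$ for which $k'$ has at least two nonzero entries have total probability $O(R^{-2a})$.

Suppose instead that only the entry $k_i$ remains. Then
$$
\mathbb P(|Z_i-k_i|\le\tfrac12)\asymp\pi_{k'}\lesssim\min\big(f(R),\langle k_i\rangle^{-1-a}\big).
$$
By (2), the cells of this kind have total probability $O(f(R)^\theta)$.

Therefore $R^2f(R)\lesssim R^{-2a}+f(R)^\theta$. Whichever term on the right is larger, (8) follows.

### 5.3 One layer never suffices

Suppose $X=T(Y)$, where $Y$ has independent coordinates and $T$ is an $L$-Lipschitz layer. Use the ordering in which $T$ is triangular. Choose $b$ with $\mathbb P(|Y_d|\le b)\ge\frac12$.

The vectors $X_{<d}$ and $Y_{<d}$ determine each other, and they are independent of $Y_d$. So for almost every $y$, the conditional law of $X_d$ given $X_{<d}=y$ gives mass at least $\frac12$ to an interval of length $2bL$.

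On the other hand, radial regularity gives $q(y,x)\lesssim q(y,0)$ for all $x$, and $q(y,x)\gtrsim q(y,0)$ for $|x|\le|y|$. The conditional density is therefore $O(1/|y|)$, uniformly in $x$. This is a contradiction for large $|y|$. ∎

## 6. Proofs of Theorems 3 and 4

Suppose $\operatorname{Vol}(T)\le M$ with $M>0$. Let $B_R\subset\mathbb R^d$ be the centred ball of radius $R$, and put $N=\lfloor|B_R|/(2M)\rfloor$. The images of the $N$ most likely cells of $Y$ lie in a Borel set of volume at most $|B_R|/2$. Removing this set from the ball leaves a Borel set $E_R$ with
$$
E_R\subset B_R,\qquad|E_R|\ge\tfrac12|B_R|,\qquad\mathbb P(T(Y)\in E_R)\le\varepsilon_Y(N).\tag{14}
$$

### Proof of Theorem 3

If $|x|=R$, then $q\gtrsim q(x)$ on $E_R$. For large $R$, (14) therefore gives
$$
R^dq(x)\lesssim\varepsilon_Y(N),\qquad N\asymp R^d.\tag{15}
$$

**Part 1.** Fix $s\in(1/(1+\alpha),1)$, and put $p_{ij}=\mathbb P(Y_i\in j+[-\frac12,\frac12))$. By Hölder's inequality,
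$$
\sum_jp_{ij}^s\le\Big(\sum_jp_{ij}\langle j\rangle^\alpha\Big)^s\Big(\sum_j\langle j\rangle^{-\alpha s/(1-s)}\Big)^{1-s}<\infty.
$$
Independence gives
$$
\sum_k\mathbb P(Y\in Q_k)^s=\prod_i\sum_jp_{ij}^s<\infty.
$$
So the $N$-th largest cell probability is $O(N^{-1/s})$, and $\varepsilon_Y(N)\lesssim N^{1-1/s}$.

By (15), $q(x)\lesssim|x|^{-d/s}$ for large $|x|$. Hence $\mathbb E|X|^b<\infty$ for $0<b<d(1/s-1)$. Now let $s\downarrow1/(1+\alpha)$.

**Part 2.** When $n=d$, some $N$ cells cover the centred ball of radius $cR$, for a fixed $c>0$. Thus $\varepsilon_Y(N)\le\mathbb P(|Y|\ge cR)$. By (15), $q$ decays exponentially. ∎

### Proof of Theorem 4

For $R\ge1$ we have $S_\nu\gtrsim R^{-\nu-d}$ on $B_R$. Hence $\int_{E_R}S_\nu\gtrsim R^{-\nu}$.

**Lower bound.** For an $L$-Lipschitz map, take $M=C_{n,d}L^d$ in (14). When $R/L$ is large, Lemma 1 gives
$$
\operatorname{TV}(T(Z),S_\nu)\ge cR^{-\nu}-C(R/L)^{-da}\log^\beta(R/L),
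$$
with constants independent of $T$, $L$ and $R$. Choose
$$
R^{da-\nu}=A\,L^{da}(\log L)^\beta.
$$
For each fixed $A$, we have $\log(R/L)/\log L\to\nu/(da-\nu)$. The subtracted term equals
$$
\frac CA\,R^{-\nu}\left(\frac{\log(R/L)}{\log L}\right)^\beta.
$$
For a large fixed $A$ and all large $L$, this is at most $cR^{-\nu}/2$. Substituting the value of $R$ gives the stated lower bound.

**Upper bound.** By Theorem 2, there is a fixed Lipschitz map $T_0$ with $T_0(Z)\sim S_{da}$.

The radial density of $S_b$ is $\asymp u^{d-1}$ for $u\le1$ and $\asymp u^{-1-b}$ for $u\ge1$. So the increasing map $\psi$ from the radial law of $S_{da}$ to that of $S_\nu$ satisfies
$$
\psi(u)/u\asymp\psi'(u)\asymp\langle u\rangle^{da/\nu-1}.
$$
The map $F(x)=\psi(|x|)x/|x|$, with $F(0)=0$, carries $S_{da}$ to $S_\nu$. For $u\ge1$, its Lipschitz constant on the closed ball $B_u$ is $O(u^{da/\nu-1})$.

Let $P_u$ be the nearest-point projection onto this ball. Then $F\circ P_u\circ T_0$ has Lipschitz constant $O(u^{da/\nu-1})$. Its value at $Z$ differs from $F(T_0(Z))$ with probability $O(u^{-da})$. Taking $u=cL^{\nu/(da-\nu)}$ with $c$ small completes part 1.

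**Part 2.** If $g$ vanishes on a set of positive measure, the integral is infinite. Otherwise, Hölder's inequality, (14) and Lemma 1 give, for large $R$,
$$
\int S_\nu^{\,p}g^{1-p}\ge\Big(\int_{E_R}S_\nu\Big)^p\Big(\int_{E_R}g\Big)^{1-p}
\gtrsim R^{\,da(p-1)-\nu p}(\log R)^{-\beta(p-1)}.
$$
The right side tends to infinity when $p>da/(da-\nu)$. ∎

## 7. Scope

When $m>1$, Theorem 1 leaves a logarithmic gap at the critical exponent. Theorem 2 closes it for radially regular targets in the plane, and the Corollary closes it for Student targets in every dimension. I do not close it for general targets.

The maps constructed here are general Lipschitz or Lipschitz triangular maps. I do not claim that they are affine flows or finite neural networks. The obstructions in Theorems 3 and 4 do apply to those models, under the stated hypotheses.
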